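\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\os}{\omega_{\mathrm{s}}}
\begin{document}
\title[Growth rates of global modes]{Growth rates of global modes in
slowly varying parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For parabolic systems with slowly varying coefficients, of any order and in
any dimension, the growth rate of the global modes is bounded from below in
terms of the local dispersion relation. For scalar equations with generic
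polynomial coefficients the complex saddle point criterion of Soward--Jones
and Chomaz--Huerre--Redekopp is proved to be sufficient for instability, and
an example shows that it is not necessary. For generic smooth coefficients,
absolute instability at a single point already implies global instability.
For the linear Ginzburg--Landau equation the growth rate fails to tend to
the maximal absolute growth rate exactly when the profile is regular and has
a one-sided holomorphic extension at each of its most unstable points.
\end{abstract}
\maketitle
\allowdisplaybreaks

\section{Introduction}\label{sc1}

The linear parabolic system
\begin{equation}\label{1.1}
\frac{\partial u}{\partial t}=\sum_{|\alpha|\le 2M}A_{\alpha}(hX)
D_X^{\alpha}u,\qquad X\in\R^n,\quad D=-i\partial,
\end{equation}
with a small parameter $h>0$ governs disturbances of a medium that changes
over distances of order $1/h$. In the variable $x=hX$ its generator and its
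local dispersion relation are given by
\[
L_h=\sum_{|\alpha|\le 2M}A_{\alpha}(x)(hD_x)^{\alpha},\qquad
p(x,\xi)=\sum_{|\alpha|\le 2M}A_{\alpha}(x)\xi^{\alpha}.
\]
The eigenfunctions of $L_h$ are called global modes, and the largest real
part $g(h)$ of an eigenvalue is the global growth rate. To predict $g(h)$ as
$h\to0$ from $p$ alone is a basic problem of hydrodynamic stability
\cite{HM}, \cite{Chomaz}. Since $L_h$ is far from normal, the answer is in
general not the largest growth rate of a local plane wave.

Two other quantities have been proposed. One is the maximum $a$ over $x$ of
the absolute growth rate of the system frozen at $x$ \cite{Briggs},
\cite{HS}. The other is the real part $\os$ of the value of $p$ at a complex
saddle point,
\begin{equation}\label{1.2}
\partial_xp=\partial_{\xi}p=0.
\end{equation}
The criterion $g(h)\to\os$ is due to Soward and Jones \cite{SJ} and to
Chomaz, Huerre and Redekopp \cite{CHR}. It was extended to shear flows by
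Monkewitz et al.\ \cite{MHC}, and to several saddle points by Pier and Peake
\cite{PP}. Le Diz\`es et al.\ \cite{LHCM} argued that, for the
Ginzburg--Landau equation, modes attached to two simple turning points might
be more unstable than the criterion predicts. These works rest on formal WKB
constructions in one variable with analytic coefficients. They have led to
the view that absolute instability is necessary but not sufficient for
global instability.

Rigorous results of general scope mostly exclude eigenvalues. Dencker,
Sj\"ostrand and Zworski \cite{DSZ} showed that a non-trapping boundary point
of the range of $p$ has a neighbourhood free of spectrum, whose radius is
fixed for analytic $p$ and is any multiple of $h\log(1/h)$ for smooth $p$.
The Gevrey case was treated by Xiong \cite{Xiong}; see Rouleux
\cite{Rouleux} for a Gevrey potential with resonances close to a
non-trapping energy. The existence of eigenvalues has been established near
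real critical points by Hitrik \cite{Hitrik} and by Hitrik and Pravda-Starov
\cite{HPS}; for Sturm--Liouville problems with polynomial potentials, by
means of Stokes graphs, by Tumanov and Shkalikov \cite{TS}; near the
absolute spectrum for classes of travelling waves by Sandstede and Scheel
\cite{SS} and by Carter et al.\ \cite{CRS}; and after $h$-dependent random
perturbations by Hager and Sj\"ostrand \cite{HaS}. As far as we know, the
following questions have remained open for \eqref{1.1}. Does an unstable
complex saddle point force global instability, and is this criterion exact?
When is absolute instability sufficient?

We answer these questions as follows. For generic polynomial symbols, of any
order and in any dimension, $\liminf g(h)\ge\os$ (Theorem \ref{thm2.1}). The
inequality may be strict, and an equation may be unstable although all its
saddle points are stable (Theorem \ref{thm2.2}). For generic smooth systems
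$\liminf g(h)\ge a$, so that absolute instability is sufficient (Theorem
\ref{thm2.3}), and in one dimension $g(h)\to a$ under the usual pinching
condition (Theorem \ref{thm2.4}). For the Ginzburg--Landau equation we give
a necessary and sufficient condition for $g(h)\to a$ (Theorem \ref{thm2.5}),
which for this operator is a converse to the theorem of \cite{DSZ}.

No eigenfunction is constructed. The general lower bounds come from the
relation
\begin{equation}\label{1.3}
\lim_{h\to0}\,(2\pi h)^n\sum_{\lambda}e^{t\lambda}=Z(t)
:=\int_{\R^{2n}}\tr e^{tp(x,\xi)}\,dx\,d\xi\qquad(t>0),
\end{equation}
in which $\lambda$ runs over the eigenvalues of $L_h$, by letting
$t\to\infty$ afterwards. Traces have been used before to produce eigenvalues
of non-self-adjoint problems (e.g.\ \cite{CHL}), and the passage from
moments to holomorphic test functions follows Tilli \cite{Tilli}. The
principle that eigenvalues approach the range of a symbol unless the symbol
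continues analytically goes back to Widom's work on Toeplitz matrices
\cite{Widom}. The saddle point method is used in its homological form
\cite{Pham}.

The results are stated in Section \ref{sc2}. Section \ref{sc3} collects what
we need on pseudodifferential operators and on WKB variables. In Section
\ref{sc4} we prove \eqref{1.3} and evaluate $Z(t)$ for large $t$, and in
Section \ref{sc5} we deduce Theorems \ref{thm2.1}--\ref{thm2.4}. In $Z(t)$
the contributions of different points $x$ may cancel. Theorem \ref{thm2.5}
is therefore proved separately in Section \ref{sc6}, where a quadratic
relation among Wronskians isolates each point.

Our notation is the following:

(1) $f\ll g$ and $g\gg f$ mean $f=O(|g|)$, and $f\asymp g$ means that both
$f\ll g$ and $g\ll f$ hold; $h$ is always sufficiently small;

(2) $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\re B=(B+B^*)/2$ for a matrix
$B$;

(3) $\omega[F]=\limsup_{t\to+\infty}t^{-1}\log|F(t)|$ is the growth exponent
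of a function $F$.

\section{Main results}\label{sc2}

Let the $A_{\alpha}$ be smooth $N\times N$ matrix functions on $\R^n$, and
let $M\ge1$. Set $m(x,\xi)=\langle x\rangle^r+\langle\xi\rangle^{2M}$ with
some $r>0$. We always suppose that, for some $C_0\in\R$ and $c_0>0$,
\begin{equation}\label{2.1}
\partial_{x,\xi}^{\beta}p\ll m\quad\text{for every }\beta,\qquad
\re p\le(C_0-c_0m)I\qquad\text{on }\R^{2n}.
\end{equation}
Thus the system is strongly parabolic, and is damped far from the origin.
The operator $L_h$ in $L^2(\R^n;\C^N)$ has compact resolvent (Section
\ref{ssc3.1}). Eigenvalues are counted with algebraic multiplicity, and
$\mathcal{N}_h(\sigma)$ denotes the number of those with
$\re\lambda>\sigma$.

\subsection{Saddle point criterion}\label{ssc2.1}

Let $N=1$, and let $p$ be a polynomial in $\zeta=(x,\xi)\in\C^{2n}$. We call
$p$ \emph{tame} if $|\nabla p|$ is bounded away from zero outside a compact
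subset of $\C^{2n}$. The critical points then form a compact algebraic set,
and so are finite in number. By a \emph{contour} we mean a chain
$\Gamma=(\R^{2n}\setminus B)+\Delta$, where $B\subset\R^{2n}$ is a ball and
$\Delta$ is a finite smooth $2n$-chain in $\C^{2n}$ with
$\partial\Delta=\partial B$. The relevant solution of \eqref{1.2} is the one
that obstructs the descent of contours, and accordingly we set
\[
\os=\inf_{\Gamma}\,\max_{\zeta\in\Gamma}\,\re p(\zeta).
\]

\begin{thm}\label{thm2.1}
Let $p$ be a tame polynomial with $\os>-\infty$. Then $p$ has critical
points at which $\re p=\os$. Suppose that these points
$\zeta_1,\dots,\zeta_J$ are non-degenerate and have distinct critical
values. Then, as $t\to+\infty$,
\begin{equation}\label{2.2}
Z(t)=t^{-n}\Bigl(\sum_{j=1}^JC_je^{tp(\zeta_j)}+O(t^{-1}e^{t\os})\Bigr),
\qquad C_j=\frac{(2\pi)^n\nu_j}{\sqrt{\det p''(\zeta_j)}},
\end{equation}
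with integers $\nu_j$ not all zero, and
\[
\mathcal{N}_h(\sigma)\asymp h^{-n}\quad\text{for every }\sigma<\os.
\]
In particular $\liminf_{h\to0}g(h)\ge\os$.
\end{thm}

\begin{rem}\label{rem2.1}
A generic polynomial of given degree is tame and has non-degenerate critical
points with distinct critical values. The points $\zeta_j$ may lie
arbitrarily far from $\R^{2n}$, and no integrability of the Hamiltonian flow
of $p$ is required.
\end{rem}

The converse of the criterion is false, as was anticipated in \cite{LHCM}.

\begin{thm}\label{thm2.2}
$(1)$ In Theorem $\ref{thm2.1}$ suppose that $n=1$ and that $\re C_j<0$ for
some $j$. Then $\mathcal{N}_h(\os+\delta)\asymp h^{-1}$ for some $\delta>0$.

$(2)$ If $\varepsilon>0$ is a sufficiently small constant, then for
\begin{equation}\label{2.3}
L_h=(1+3i)h^2\frac{d^2}{dx^2}-x^4+(1-2i)x^2-\varepsilon
\end{equation}
every critical value of $p$ on $\C^2$ has negative real part, whereas
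$\mathcal{N}_h(\varepsilon)\asymp h^{-1}$.
\end{thm}

\subsection{Absolute instability}\label{ssc2.2}

Now let $N$ be arbitrary, and let $p$ be merely smooth. The trace of the
Green function of the system frozen at $x$, observed at the source, is
\[
K(x,t)=(2\pi)^{-n}\int_{\R^n}\tr e^{tp(x,\xi)}\,d\xi .
\]
We define the maximal absolute growth rate by
$a=\sup_{x}\omega[K(x,\cdot)]$.

Suppose that $a>-\infty$, and fix $R>1$ such that
$C_0-c_0\langle x\rangle^r\le a-1$ for $|x|\ge R-1$. Let $\mathcal{F}$ be
the Fr\'echet space of real smooth functions on $\R^n$ supported in
$|x|\le R$, and let $\mathcal{F}_+$ be the open subset on which
$\partial_1f>-1$. For $f\in\mathcal{F}_+$ the map $\Phi_f(y)=y+f(y)e_1$ is a
diffeomorphism of $\R^n$, and
\[
p_f(x,\xi)=p(\Phi_f^{-1}(x),\xi)
\]
again satisfies a condition of the form \eqref{2.1}. The media $p_f$ consist
of the same local states, placed at different positions. In particular they
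all have the same $a$.

\begin{thm}\label{thm2.3}
There is a set $\mathcal{E}\subset\mathcal{F}$, which is empty or a
translate of a meagre linear subspace, such that for every
$f\in\mathcal{F}_+\setminus\mathcal{E}$ the operator with symbol $p_f$
satisfies
\[
\mathcal{N}_h(\sigma)\asymp h^{-n}\quad\text{for every }\sigma<a.
\]
In particular $\liminf_{h\to0}g(h)\ge a$.
\end{thm}

\begin{rem}\label{rem2.2}
The function $f$ does not depend on $h$. For generic $f_0\in\mathcal{F}$ at
most one real multiple of $f_0$ belongs to $\mathcal{E}$.
\end{rem}

Let $n=1$ and $d=MN$. Number the $2d$ roots $\xi_j=\xi_j(x,z)$ of
$P(x,\xi,z)=\det(z-p(x,\xi))$ so that $\im\xi_1\ge\dots\ge\im\xi_{2d}$, and
set
\[
b=\sup\{\re z\,|\ \im\xi_d(x,z)=\im\xi_{d+1}(x,z)\text{ for some }x\in\R\}.
\]
This is the right edge of the union of the local absolute spectra \cite{SS},
\cite{CRS}. We say that $b$ is attained at a \emph{simple pinch} if, at some
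$(x_b,z_b)$ with $\re z_b=b$, we have $\xi_d=\xi_{d+1}$, no other root has
the same imaginary part, and $\partial_zP(x_b,\xi_d,z_b)\ne0$.

\begin{thm}\label{thm2.4}
Let $n=1$, and let $b$ be attained at a simple pinch. Then $a=b$, and
$\lim_{h\to0}g(h)=a$ for every $p_f$ with
$f\in\mathcal{F}_+\setminus\mathcal{E}$.
\end{thm}

\subsection{Ginzburg--Landau equation}\label{ssc2.3}

After the customary removal of the advection term, the linear
Ginzburg--Landau operator takes the form
\begin{equation}\label{2.4}
L_h=\gamma h^2\frac{d^2}{dx^2}+V(x),\qquad\re\gamma>0.
\end{equation}
Condition \eqref{2.1} means that $V^{(k)}\ll\langle x\rangle^r$ for all $k$
and that $\re V\le C-c\langle x\rangle^r$ with $c>0$. Since
$K(x,t)=(4\pi\gamma t)^{-1/2}e^{tV(x)}$, we have $a=\max\re V$, and
integration by parts gives $g(h)\le a$.

If $\re V(x_0)=a$, then $V'(x_0)$ is purely imaginary. Let us call such a
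point $x_0\in\R$ \emph{avoidable} if $V'(x_0)\ne0$ and if, for some
$\delta>0$, the function $V$ extends continuously to a holomorphic function
in the half-disc
\[
|x-x_0|<\delta,\qquad\im x\cdot\im V'(x_0)>0.
\]
This is the side of the real axis on which $\re V$ decreases.

\begin{thm}\label{thm2.5}
Let $L_h$ be given by \eqref{2.4}, and let $\re z_0=a$.

$(1)$ If every $x_0\in\R$ with $V(x_0)=z_0$ is avoidable, then some disc
with centre $z_0$, independent of $h$, contains no eigenvalue.

$(2)$ Otherwise every disc with centre $z_0$ contains $\asymp h^{-1}$
eigenvalues.

Consequently $\limsup_{h\to0}g(h)<a$ if all maximum points of $\re V$ are
avoidable, and $\lim_{h\to0}g(h)=a$ if at least one is not.
\end{thm}

\begin{rem}\label{rem2.3}
For $V$ holomorphic in a strip, assertion (1) is essentially contained in
\cite{DSZ}. Assertion (2) involves no genericity, and holds as $h\to0$
without passing to a subsequence.
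\end{rem}

\begin{rem}\label{rem2.4}
Let $V=\frac12-x^2+2ix-\tau\psi(x)$, where $\psi$ is smooth, positive on
$(0,1)$ and zero elsewhere. For $\tau=0$ the eigenvalues are
$-\frac12-(2j+1)h\gamma^{1/2}$, $j\ge0$, and $g(h)\to\os=-\frac12$. For
$\tau>0$ the point $0$ is not avoidable, since a holomorphic function whose
boundary values vanish on an interval is zero. Hence $g(h)\to\frac12$. Thus
an arbitrarily weak additional damping makes the equation unstable.
\end{rem}

\begin{rem}\label{rem2.5}
For \eqref{2.3}, Theorems \ref{thm2.2} and \ref{thm2.5} give
$\os<\liminf g(h)\le\limsup g(h)<a$. We do not determine the limit in such
intermediate cases, for which the Stokes geometry of \cite{LHCM}, \cite{TS}
is relevant.
\end{rem}

\section{Basic facts}\label{sc3}

\subsection{Location of the spectrum}\label{ssc3.1}

For $s\in\R$ let $S(m^s)$ be the class of matrix symbols all of whose
derivatives are $\ll m^s$, and let $H(m^s)$ be the associated Sobolev space.
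The Weyl symbol of $L_h$ is $p+O(h)$ in $S(m)$, and the domain of $L_h$ is
$H(m)$. Besides the composition formula and $L^2$-boundedness we use the
following facts \cite[Chapters 7--9]{DS}, \cite[Chapters 4 and 8]{Z}.

(a) Suppose that an operator has the symbol $q+O(h)$ in $S(m^s)$, and that
$q^{-1}\ll m^{-s}$. Then it maps $H(m^{s+s'})$ bijectively onto $H(m^{s'})$,
and its inverse has the symbol $q^{-1}+O(h)$ in $S(m^{-s})$.

(b) If $T$ has the symbol $q+O(h)$ in $S(1)$ and $\re q\le-cI$ with $c>0$,
then $\re\langle Tv,v\rangle\le-(c/2)\|v\|^2$.

(c) If $m^{-k}\in L^1(\R^{2n})$, an operator with symbol $q\in S(m^{-k})$
has trace norm $\ll h^{-n}$ and trace $(2\pi h)^{-n}\int\tr q\,dx\,d\xi$.

Set $z_*=C_0+1$. By \eqref{2.1} and (a) the resolvent $(z_*-L_h)^{-1}$
exists and has the symbol $(z_*-p)^{-1}+O(h)$ in $S(m^{-1})$. In particular
it is compact.

\begin{lem}\label{lem3.1}
For some $c_1\in(0,1)$ the sector
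$\mathcal{S}=\{\lambda\,|\ \re(\lambda-C_0)\le-c_1|\lambda-C_0|\}$ contains
the eigenvalues of $L_h$ and those of the matrices $p(x,\xi)$,
$(x,\xi)\in\R^{2n}$. The latter also satisfy $|z_*-\lambda|\ge c_0m$.
\end{lem}

\begin{proof}
The assertions on $p(x,\xi)$ are immediate from \eqref{2.1}. Let $\Lambda$
be the self-adjoint operator with Weyl symbol $m^{-1/2}$. Then
$T=\Lambda(L_h-C_0)\Lambda$ has the symbol $(p-C_0)/m+O(h)$ in $S(1)$. Hence
$\|T\|\ll1$, and $\re\langle Tv,v\rangle\le-(c_0/2)\|v\|^2$ by (b). By (a)
an eigenfunction may be written as $u=\Lambda v$ with $v\in L^2$, and
$(\lambda-C_0)\|u\|^2=\langle Tv,v\rangle$ gives the conclusion.
\end{proof}

\subsection{WKB variables}\label{ssc3.2}

Along a curve $\zeta=\zeta(x)$ with $\zeta'=J$, the equation
$h^2d^2u/d\zeta^2=Q^2u$ becomes
\begin{equation}\label{3.1}
hu'=Jv,\qquad hv'=JQ^2u.
\end{equation}
For $Q\ne0$ set
\[
y_{\pm}=u\pm v/Q,\qquad E_{\pm}=|y_+|^2\pm|y_-|^2 .
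\]
Note that $E_-=4\re(\bar uv/Q)$ and $|E_-|\le E_+$.

\begin{lem}\label{lem3.2}
Suppose that $\re(JQ)\ge c>0$ and $|Q'/Q|\le C$ on an interval. Then
\begin{equation}\label{3.2}
|hE_{\mp}'-2\re(JQ)E_{\pm}|\le2ChE_+ .
\end{equation}
In particular, if $Ch<c$, then $E_-$ is strictly increasing for every
non-trivial solution of \eqref{3.1}.
\end{lem}

\begin{proof}
From \eqref{3.1} we have
\begin{equation}\label{3.3}
hy_{\pm}'=\pm JQy_{\pm}\mp\frac{hQ'}{2Q}(y_+-y_-).
\end{equation}
Multiply by $2\bar y_{\pm}$, take real parts, and use
$(|y_+|+|y_-|)^2\le2E_+$.
\end{proof}

\section{Asymptotics of traces}\label{sc4}

\subsection{The limit $h\to0$}\label{ssc4.1}

Let $\mu_h=(2\pi h)^n\sum_{\lambda}\delta_{\lambda}$ be the normalised
counting measure of the eigenvalues of $L_h$. Fix an integer $k$ with
$m^{-k}\in L^1$.

\begin{prop}\label{prop4.1}
Relation \eqref{1.3} holds, and
\begin{equation}\label{4.1}
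\int|z_*-\lambda|^{-k}\,d\mu_h(\lambda)\ll1 .
\end{equation}
Every sequence $h\to0$ has a subsequence along which $\mu_h$ converges
vaguely to a positive measure $\mu$ on $\mathcal{S}$. Each such limit
satisfies
\begin{equation}\label{4.2}
\int e^{t\re\lambda}\,d\mu(\lambda)<\infty,\qquad
\int e^{t\lambda}\,d\mu(\lambda)=Z(t)\qquad(t>0).
\end{equation}
\end{prop}

\begin{proof}
For $j\ge k$ the operator $(z_*-L_h)^{-j}$ has the symbol
$(z_*-p)^{-j}+O(h)$ in $S(m^{-j})$. The sum of the moduli of its eigenvalues
does not exceed its trace norm, so that (c) gives \eqref{4.1}. Let $\mu_0$
be the measure on $\mathcal{S}$ obtained by integrating, over $\R^{2n}$, the
counting measure of the eigenvalues of $p(x,\xi)$. By Lemma \ref{lem3.1} it
also satisfies \eqref{4.1}, and $\int e^{t\lambda}d\mu_0=Z(t)$. Write
$w=(z_*-\lambda)^{-1}$. By (c) and Lidskii's theorem,
\begin{equation}\label{4.3}
\int w^j\,d\mu_h\to\int w^j\,d\mu_0\qquad(j\ge k).
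\end{equation}

The image $\mathcal{K}$ of $\mathcal{S}\cup\{\infty\}$ in the $w$-plane is
compact and has connected complement. For fixed $t>0$ the function
$w^{-k}e^{t(z_*-1/w)}$, with the value $0$ at $w=0$, is continuous on
$\mathcal{K}$ and holomorphic in its interior. By Mergelyan's theorem, for
each $\varepsilon>0$ there is a polynomial $\Pi$ such that
\[
|e^{t\lambda}-w^k\Pi(w)|\le\varepsilon|w|^k\qquad(\lambda\in\mathcal{S}).
\]
Together with \eqref{4.1} and \eqref{4.3} this yields \eqref{1.3}. The
remaining assertions follow from \eqref{4.1}, since
$|z_*-\lambda|^ke^{t\lambda}\to0$ as $\lambda\to\infty$ in $\mathcal{S}$.
\end{proof}

\begin{cor}\label{cor4.2}
If $\sigma<\omega[Z]$, then $\mathcal{N}_h(\sigma)\asymp h^{-n}$.
\end{cor}

\begin{proof}
The set $\mathcal{S}\cap\{\re\lambda>\sigma\}$ is bounded, and so
$\mathcal{N}_h(\sigma)\ll h^{-n}$ by \eqref{4.1}. Suppose that
$h^n\mathcal{N}_h(\sigma)\to0$ along a sequence. Then some limit $\mu$ gives
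no mass to the open half-plane $\re\lambda>\sigma$. For $t\ge1$ relation
\eqref{4.2} implies
\[
|Z(t)|\le e^{\sigma(t-1)}\int e^{\re\lambda}\,d\mu(\lambda),
\]
that is, $\omega[Z]\le\sigma$.
\end{proof}

\subsection{The limit $t\to\infty$ for polynomial symbols}\label{ssc4.2}

\begin{prop}\label{prop4.3}
Let $p$ be a tame polynomial. Then $\omega[Z]\le\os$, and $\os$ is either
$-\infty$ or the real part of a critical value. Under the suppositions of
Theorem $\ref{thm2.1}$, expansion \eqref{2.2} holds and $\omega[Z]=\os$.
\end{prop}

\begin{proof}
The holomorphic $2n$-form $e^{tp}\,dx\,d\xi$ is closed, and every finite
$2n$-cycle in $\C^{2n}$ is a boundary. Hence $Z(t)$ is the integral of this
form over any contour, and $\omega[Z]\le\os$.

Suppose that $c=\os$ is finite, and set $X^s=\{\re p\le s\}\subset\C^{2n}$.
Choose $\delta>0$ so that $[c-\delta,c+\delta]$ contains no critical value
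of $\re p$ except possibly $c$. There is a contour
$(\R^{2n}\setminus B)+\Delta$ in $X^{c+\delta}$. After enlarging $B$ we may
suppose that $\R^{2n}\setminus B$ and $\partial B$ lie in $X^{c-\delta}$.
Then $\Delta$ defines a class
\[
[\Delta]\in H_{2n}(X^{c+\delta},X^{c-\delta};\mathbb{Z}).
\]
This class is not zero. Otherwise some chain $\Delta'$ in $X^{c-\delta}$
would satisfy $\partial\Delta'=\partial B$, contrary to the definition of
$\os$.

Since $|\nabla\re p|=|\nabla p|$, the function $\re p$ satisfies the
Palais--Smale condition, and Morse theory applies to it \cite{Palais}. If
$c$ were a regular value, $X^{c-\delta}$ would be a deformation retract of
$X^{c+\delta}$ and $[\Delta]$ would vanish. Thus $c$ is a critical value of
$\re p$.

Now let the points $\zeta_j$ be non-degenerate. Near $\zeta_j$ there are
holomorphic coordinates $w$ in which $p=p(\zeta_j)-w_1^2-\dots-w_{2n}^2$.
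For small $\delta$ the relative homology group above is freely generated by
the descending discs $\Delta_j=\{w\in\R^{2n},\ |w|^2\le\delta\}$. Therefore,
modulo a boundary,
\[
\Delta=\sum_j\nu_j\Delta_j+\Delta',
\]
where $\Delta'$ lies in $X^{c-\delta}$ and the integers $\nu_j$ are not all
zero. It follows that
\[
Z(t)=\sum_j\nu_je^{tp(\zeta_j)}\int_{|w|^2\le\delta}e^{-t|w|^2}
\det\frac{\partial\zeta}{\partial w}\,dw+O(e^{(c-\delta)t}).
\]
At $w=0$ the square of the Jacobian equals $4^n/\det p''(\zeta_j)$, and
Laplace's method gives \eqref{2.2}. The numbers $\im p(\zeta_j)$ are
distinct, so that $\sum_jC_je^{it\im p(\zeta_j)}$ has the mean square
$\sum_j|C_j|^2>0$ and does not tend to zero. Hence $\omega[Z]=c$.
\end{proof}

\section{Proofs of Theorems \ref{thm2.1}--\ref{thm2.4}}\label{sc5}

Theorem \ref{thm2.1} is the combination of Corollary \ref{cor4.2} and
Proposition \ref{prop4.3}.

\subsection{Proof of Theorem \ref{thm2.2}}\label{ssc5.1}

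(1) Suppose that $\liminf h\mathcal{N}_h(\os+\delta)=0$ for every
$\delta>0$. A diagonal sequence then gives a limit measure $\mu$ carried by
$\re\lambda\le\os$. Let $\re C_j<0$, and set $z=p(\zeta_j)+\tau$ with
$0<\tau\le1$. By \eqref{4.2},
\[
G(\tau):=\int_1^{\infty}e^{-zt}Z(t)\,dt
=\int\frac{e^{\lambda-z}}{z-\lambda}\,d\mu(\lambda).
\]
The part of the last integral over $|\lambda-p(\zeta_j)|>2$ is bounded
uniformly in $\tau$. On the remaining disc the integrand equals
$(z-\lambda)^{-1}+O(1)$, and $\re(z-\lambda)^{-1}>0$ on the support of
$\mu$. Since $\mu$ is positive, $\re G(\tau)$ is bounded from below.

On the other hand, $\int_1^{\infty}t^{-1}e^{(i\theta-\tau)t}dt$ is bounded as
$\tau\to0$ for each real $\theta\ne0$. Hence \eqref{2.2} with $n=1$ gives
\[
G(\tau)=C_j\log(1/\tau)+O(1),
\]
and $\re G(\tau)\to-\infty$. This is a contradiction.

(2) First let $\varepsilon=0$. Then $p=-\gamma\xi^2-x^4-sx^2$ with
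$\gamma=1+3i$ and $s=-1+2i$. This polynomial is tame and satisfies
\eqref{2.1} with $r=4$. It has the non-degenerate critical point $0$ with
the value $0$, and two further critical points with the value
$s^2/4=-\frac34-i$. We have
\[
Z(t)=\Bigl(\frac{\pi}{t}\Bigr)^{1/2}\gamma^{-1/2}
\int_{\R}e^{-t(x^4+sx^2)}\,dx .
\]
The path may be rotated to $e^{-\pi i/10}\R$, on which both $x^4$ and $sx^2$
have positive real part for $x\ne0$. Therefore, with principal square roots,
\[
Z(t)=\pi\gamma^{-1/2}s^{-1/2}\,t^{-1}(1+O(t^{-1})).
\]
Proposition \ref{prop4.3} now shows that $\os=0$, that $J=1$ and that
$C_1=\pi\gamma^{-1/2}s^{-1/2}$. Since
\[
\arg\gamma+\arg s=\pi+\arctan3-\arctan2\in(\pi,2\pi),
\]
we have $\re C_1<0$. By (1), $\mathcal{N}_h(\delta)\asymp h^{-1}$ for some
$\delta>0$. Subtracting a constant $\varepsilon\in(0,\delta/2)$ from the
operator, we obtain (2). \qed

\subsection{Proof of Theorem \ref{thm2.3}}\label{ssc5.2}

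By \eqref{2.1} we have $\|e^{tp}\|\le e^{t(C_0-c_0m)}$, and Duhamel's
formula gives
$\partial_x^{\beta}e^{tp}\ll(1+tm)^{|\beta|}e^{t(C_0-c_0m)}$. Hence, for
$t\ge1$,
\begin{equation}\label{5.1}
\partial_x^{\beta}K(x,t)\ll e^{C_0t}\quad(x\in\R^n),\qquad
K(x,t)\ll e^{(a-1)t}\quad(|x|\ge R-1).
\end{equation}
It is essential that the exponent $C_0$ does not depend on $\beta$.

Let $Z_f$ be the function $Z$ of the symbol $p_f$. The substitution
$x=\Phi_f(y)$ has the Jacobian $1+\partial_1f$. After an integration by
parts,
\[
Z_f(t)=Z_0(t)-(2\pi)^nI_f(t),\qquad
I_f(t)=\int f(y)\,\partial_1K(y,t)\,dy .
\]
We use this formula to define $Z_f$ for all $f\in\mathcal{F}$, and set
\[
\mathcal{E}=\{f\,|\ \omega[Z_f]<a\},\qquad
\mathcal{E}_0=\{f\,|\ \omega[I_f]<a\}.
\]
Then $\mathcal{E}_0$ is a linear subspace, and $\mathcal{E}$ is empty or a
translate of it. For $f\in\mathcal{F}_+\setminus\mathcal{E}$ the conclusion
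of the theorem is given by Corollary \ref{cor4.2}. It remains to prove that
$\mathcal{E}_0$ is meagre.

The space $\mathcal{E}_0$ is the union of the closed, convex, symmetric sets
\[
\{f\,|\ |I_f(t)|\le je^{(a-1/j)t}\text{ for all }t\ge1\},\qquad j=1,2,\dots.
\]
Suppose that one of them has an interior point. It is then a neighbourhood
of $0$, and there are $\sigma<a$ and $l$ such that
$I_f(t)\ll\|f\|_{C^l}e^{\sigma t}$ for all $f\in\mathcal{F}$ and $t\ge1$.
Take $\chi\in\mathcal{F}$ equal to $1$ on $|x|\le R-1$, and set
$\varphi_t=\chi\,\partial_1K(\cdot,t)$. The Sobolev embedding
$H^{l+n}\subset C^l$ and \eqref{5.1} give
\[
\|\varphi_t\|_{H^{-l-n}}\ll e^{\sigma t},\qquad
\|\varphi_t\|_{H^{q}}\ll e^{C_0t}\quad\text{for each }q>n.
\]
By interpolation,
\[
\sup|\varphi_t|\ll\|\varphi_t\|_{H^n}\ll e^{\sigma't},\qquad
\sigma'=\theta\sigma+(1-\theta)C_0,\quad\theta=\frac{q-n}{q+l+n}.
\]
Fix $q$ so large that $\sigma'<a$. Integrating $\partial_1K$ in the
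direction $e_1$ from the sphere $|x|=R-1$, and using the second estimate of
\eqref{5.1}, we find $K(x,t)\ll e^{\sigma't}+e^{(a-1)t}$ for all $x$. This
contradicts the definition of $a$. \qed

\subsection{Proof of Theorem \ref{thm2.4}}\label{ssc5.3}

By \eqref{2.1}, $\re A_{2M}(x)$ is negative definite. Suppose that
$\re z>C_0-c_0\langle x\rangle^r$, and deform $z-p(x,\xi)$ linearly to
$(1+\xi^{2M})I$. The real parts of this matrix for $\xi\in\R$, and of its
leading coefficient, stay positive definite. Thus no root crosses the real
axis or escapes to infinity, and
\begin{equation}\label{5.2}
\im\xi_d>0>\im\xi_{d+1}\qquad\text{if }\re z>C_0-c_0\langle x\rangle^r.
\end{equation}

We first show that $\limsup g(h)\le b$, by the usual method of exponential
weights (cf.\ \cite{SS}). Fix $z$ with $\re z>b$. The intervals
$(\im\xi_{d+1},\im\xi_d)$ are non-empty, depend continuously on $x$, and
contain $0$ for large $|x|$. A partition of unity provides a real
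$\eta\in C_0^{\infty}(\R)$ with values in these intervals. Let $\phi$ be a
primitive of $\eta$, which is bounded. The operator
$e^{\phi/h}L_he^{-\phi/h}$ is similar to $L_h$, and its symbol is
$p(x,\xi+i\eta(x))+O(h)$ in $S(m)$. The matrix $z-p(x,\xi+i\eta(x))$ is
invertible on $\R^2$, and by \eqref{2.1} its inverse is $\ll m^{-1}$. By (a)
of Section \ref{ssc3.1} and the Neumann series, a fixed neighbourhood of $z$
contains no eigenvalue. Since $\mathcal{S}\cap\{\re z\ge b+\delta\}$ is
compact for each $\delta>0$, the assertion follows. It applies to every
$p_f$, with the same $b$.

Next we show that $a\ge b$. For $\re z>b$ the roots $\xi_1,\dots,\xi_d$ at
$x=x_b$ are separated from the others, so that their sum $\Xi(z)$ is
holomorphic. For $\re z>C_0$, by \eqref{5.2} and the residue theorem,
\[
\int_0^{\infty}e^{-zt}K(x_b,t)\,dt
=\frac1{2\pi}\int_{\R}\frac{\partial_zP}{P}\,d\xi=-i\,\Xi'(z).
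\]
If $\omega[K(x_b,\cdot)]<b$, the left-hand side is holomorphic in a
half-plane containing $z_b$, and $\Xi'(z_b+\tau)$ is bounded as $\tau\to+0$.
But exactly one of the two roots which collide at $z_b$ is a term of $\Xi$,
and the sum of the other terms is holomorphic at $z_b$. Since
$\partial_zP\ne0$ at this double root,
\[
\Xi(z_b+\tau)=\Xi(z_b)+c\,\tau^{1/2}+\cdots,\qquad c\ne0,
\]
is a convergent series in $\tau^{1/2}$, and its derivative is unbounded.
Hence $a\ge b$.

For $f\in\mathcal{F}_+\setminus\mathcal{E}$, Theorem \ref{thm2.3} now gives
\[
a\le\liminf g(h)\le\limsup g(h)\le b\le a .
\]
Such functions $f$ exist by Baire's theorem, and the proof is complete. \qed

\section{Wronskians and the proof of Theorem \ref{thm2.5}}\label{sc6}

For \eqref{2.4} the equation $L_hu=zu$ reads
\begin{equation}\label{6.1}
h^2u''=Q^2u,\qquad Q=Q(x,z)=\Bigl(\frac{z-V(x)}{\gamma}\Bigr)^{1/2},
\end{equation}
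with the principal square root. Set
$\theta_0=\frac12(\frac{\pi}2-|\arg\gamma|)>0$. Then
\begin{equation}\label{6.2}
|\arg Q|\le\frac{\pi}2-\theta_0\qquad\text{if }\re(z-V)\ge0,\ z\ne V.
\end{equation}
The last assertion of the theorem follows from (1) and (2), because
$g(h)\le a$ and $\mathcal{S}\cap\{\re z\ge a-1\}$ is compact.

\subsection{Proof of assertion (1)}\label{ssc6.1}

The set $V^{-1}(z_0)\subset\R$ is compact, and $V'\ne0$ on it. Hence it is
finite. The holomorphic extension of $V$ at each of its points has smooth
boundary values, and is therefore smooth up to the real axis. Choose a real
$\varphi\in C_0^{\infty}(\R)$ which does not vanish on $V^{-1}(z_0)$, is
supported in small intervals around these points on which $\im V'\ne0$, and
satisfies $\varphi\,\im V'\ge0$. Set $\zeta(x)=x+i\kappa\varphi(x)$ with a
small fixed $\kappa>0$. Then
\[
\re V(\zeta(x))=\re V(x)-\kappa\varphi(x)\im V'(x)+O(\kappa^2\varphi(x)^2)
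\le a-c\kappa|\varphi(x)|
\]
with $c>0$. Thus $z_0-V(\zeta(x))$ has non-negative real part, has no zero,
and is $\asymp\langle x\rangle^r$. We may also suppose that $J=\zeta'$
satisfies $|\arg J|\le\theta_0/2$. By \eqref{6.2} the suppositions of Lemma
\ref{lem3.2} hold on the whole curve for $z=z_0$, and then also uniformly
for $z$ in a small disc around $z_0$.

An eigenfunction with eigenvalue in this disc continues, as a solution of
the linear equation \eqref{6.1}, into the half-discs. Along the curve it
gives a non-trivial solution of \eqref{3.1} with $u,v\in L^2(\R)$. Then
$E_-$ is integrable on $\R$ and strictly increasing, which is impossible.
\qed

\subsection{Asymptotics of Wronskians}\label{ssc6.2}

In the rest of this section $R$ is such that $\re V\le a-2$ for $|x|\ge R$.
For $\re z>a-1$ the form of $z-L_h$ is coercive on both half-lines
$\pm x\ge R$. By the Lax--Milgram lemma there are solutions
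$u_{\pm\infty}(x,z)$ of \eqref{6.1}, holomorphic in $z$, such that
$u_{\pm\infty}(\pm R,z)=1$ and such that $u_{\pm\infty}$ and
$hu_{\pm\infty}'$ are $O(1)$ in $L^2(\pm x\ge R)$. By \eqref{6.1} we then
have $u_{\pm\infty}'(\pm R,z)\ll h^{-2}$. These bounds are locally uniform
in $z$. For $s\in(-R,R)$ let $u_s$ be the solution with $u_s(s)=0$ and
$hu_s'(s)=1$.

Write $s^*=s$ for $s\in(-R,R)$, and $(\pm\infty)^*=\pm R$. For $s_1<s_2$ in
$(-R,R)\cup\{\pm\infty\}$ set
\[
W(s_1,s_2;z)=h(u_{s_1}'u_{s_2}-u_{s_1}u_{s_2}'),\qquad
\mathcal{A}(s_1,s_2;z)=\int_{s_1^*}^{s_2^*}Q(x,z)\,dx .
\]
The Wronskian $W$ is holomorphic for $\re z>a-1$. The action $\mathcal{A}$
is holomorphic for $\re z>a$ and continuous for $\re z\ge a$. If
$W(-\infty,\infty;\cdot)$ has a zero of order $k$ at $\lambda$, then the
first $k$ Taylor coefficients of $u_{-\infty}$ at $z=\lambda$ belong to
$L^2(\R)$ and form a Jordan chain. Thus $\lambda$ is an eigenvalue of
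multiplicity at least $k$.

\begin{prop}\label{prop6.1}
$(\mathrm{i})$ If $\re z>a$, then
$h\log|W(s_1,s_2;z)|\to\re\mathcal{A}(s_1,s_2;z)$.

$(\mathrm{ii})$ If $s_1$, $s_2$ are finite and $V\ne z_0$ on $[s_1,s_2]$,
then $\mathcal{A}$ is holomorphic in a neighbourhood of $z_0$, the same
convergence holds there, and $\re\mathcal{A}(s_1,s_2;z_0)>0$.

$(\mathrm{iii})$ There is a constant $C$ such that, for each
$\varrho\in(0,\frac12]$,
\[
h\log|W(s_1,s_2;z)|\le\re\mathcal{A}(s_1,s_2;z_0)+C\varrho^{1/2}+o(1)
\]
uniformly in $|z-z_0|\le\varrho$ as $h\to0$.
\end{prop}

\begin{proof}
In cases (i) and (ii), by \eqref{6.2}, Lemma \ref{lem3.2} with $J=1$ applies
between $s_1$ and $s_2$. For $u_{s_1}$ we have $E_-(s_1^*)\ge0$. Indeed this
value is $0$ if $s_1$ is finite, while for $s_1=-\infty$ the function $E_-$
is increasing and integrable on $(-\infty,-R)$. Similarly $E_-(s_2^*)\le0$
for $u_{s_2}$.

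Consider $u_{s_1}$. By \eqref{3.2}, on $[s_1^*,s_1^*+h]$ we have
$E_+\asymp E_+(s_1^*)$ and $hE_-'\gg E_+$. Hence
$E_-(s_1^*+h)\gg E_+(s_1^*)$. From there on,
\[
hE_-'\ge(2\re Q-O(h))E_-,\qquad hE_+'\le(2\re Q+O(h))E_+,
\]
and consequently
\[
E_-(s_2^*)\asymp E_+(s_2^*)\asymp E_+(s_1^*)\exp(2h^{-1}\re\mathcal{A}).
\]
In particular $|y_+|-|y_-|\asymp E_+^{1/2}$ at $s_2^*$. The variables
$\tilde y_{\pm}$ of $u_{s_2}$ at this point satisfy
$|\tilde y_+|\le|\tilde y_-|$, so that
\[
|W|=\tfrac12|Q|\,|y_+\tilde y_--y_-\tilde y_+|
\asymp E_+(s_2^*)^{1/2}|\tilde y_-|.
\]
Both $E_+(s_1^*)^{1/2}$ and $|\tilde y_-|$ are $\gg1$ and $\ll h^{-1}$. This
proves (i) and (ii).

For (iii), form $y_{\pm}$ and $E_+$ with $Q_1=Q(x,z_0+\varrho)$ in place of
$Q(x,z)$. Since $|Q_1|\gg\varrho^{1/2}$, the right-hand side of \eqref{3.3}
acquires only the additional term
$\pm(z-z_0-\varrho)u/(\gamma Q_1)\ll\varrho^{1/2}|u|$. Hence, on
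$[s_1^*,s_2^*]$,
\[
hE_+'\le\bigl(2\re Q_1+O(\varrho^{1/2})+O(h/\varrho)\bigr)E_+ .
\]
By \eqref{6.2} we have $|Q_1+Q(x,z_0)|\gg|Q_1|$, and so
$Q_1-Q(x,z_0)\ll\varrho^{1/2}$. Integration gives (iii).
\end{proof}

The functions $h\log|W(s_1,s_2;\cdot)|$ are subharmonic in
$|z-z_0|<\frac12$. By Proposition \ref{prop6.1} they are uniformly bounded
from above and do not tend to $-\infty$. Hence every sequence $h\to0$ has a
subsequence along which they converge, in $L^1_{\mathrm{loc}}$ and almost
everywhere, to a subharmonic function $U(s_1,s_2)$
\cite[Theorem 4.1.9]{Hor}, and
\begin{equation}\label{6.3}
U(s_1,s_2)=\re\mathcal{A}(s_1,s_2;\cdot)\qquad\text{for }\re z>a.
\end{equation}
Only finitely many pairs $(s_1,s_2)$ occur below, and we take one
subsequence for all of them.

\subsection{Consequences of harmonicity}\label{ssc6.3}

The next lemma excludes cancellation between different points of
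$V^{-1}(z_0)$.

\begin{lem}\label{lem6.2}
Let $s_1<s_2<s_3<s_4$, and suppose that $V\ne z_0$ on $[s_2,s_3]$. If
$U(s_1,s_4)$ is harmonic near $z_0$, then so are $U(s_1,s_3)$ and
$U(s_2,s_4)$.
\end{lem}

\begin{proof}
We abbreviate $W(s_i,s_j;z)$ to $W_{ij}$, and likewise for $U$ and
$\mathcal{A}$. Any four solutions satisfy the Pl\"ucker relation
\begin{equation}\label{6.4}
W_{13}W_{24}=W_{14}W_{23}+W_{12}W_{34}.
\end{equation}
Set $\ell=\re\mathcal{A}_{14}(z_0)$ and
$\ell'=\re\mathcal{A}_{23}(z_0)>0$. By the supposition, \eqref{6.3} and
Proposition \ref{prop6.1} (ii), the function $U_{14}+U_{23}$ is harmonic
near $z_0$ and takes the value $\ell+\ell'$ at $z_0$. By Proposition
\ref{prop6.1} (iii),
\[
U_{12}+U_{34}\le\ell-\ell'+2C\varrho^{1/2}
\]
almost everywhere in $|z-z_0|\le\varrho$. For small $\varrho$ the last term
of \eqref{6.4} is therefore exponentially smaller than the preceding one at
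almost every point of this disc. Hence $U_{13}+U_{24}=U_{14}+U_{23}$ almost
everywhere in it. The Laplacians of $U_{13}$ and $U_{24}$ are positive
measures with sum zero, and so both vanish.
\end{proof}

\begin{lem}\label{lem6.3}
If $U(s_1,s_2)$ is harmonic near $z_0$, then the function
\[
H(z)=\int_{s_1^*}^{s_2^*}\frac{dx}{z-V(x)}\qquad(\re z>a)
\]
continues holomorphically to a neighbourhood of $z_0$.
\end{lem}

\begin{proof}
By \eqref{6.3} the action
$\mathcal{A}(z)=\gamma^{-1/2}\int(z-V)^{1/2}dx$ continues holomorphically to
the union of $\{\re z>a\}$ and a disc with centre $z_0$. This union is
invariant under translations to the right, and
$\mathcal{A}''(z+\tau)\ll\tau^{-3/2}$ as $\tau\to+\infty$. Since
$\int_0^{\infty}\tau^{-1/2}(w+\tau)^{-3/2}d\tau=2/w$ for $\re w>0$, we have
\[
H(z)=-2\gamma^{1/2}\int_0^{\infty}\tau^{-1/2}\mathcal{A}''(z+\tau)\,d\tau
\]
for $\re z>a$. The right-hand side provides the continuation.
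\end{proof}

\subsection{Proof of assertion (2)}\label{ssc6.4}

The upper bound follows from \eqref{4.1}. Suppose that, along a sequence
$h\to0$, some disc with centre $z_0$ contains only $o(h^{-1})$ eigenvalues.
We have to show that every $x_0\in\R$ with $V(x_0)=z_0$ is avoidable. Near
$z_0$ the Laplacian of $h\log|W(-\infty,\infty;\cdot)|$ has mass $o(1)$, so
that $U(-\infty,\infty)$ is harmonic there.

Suppose first that $V'(x_0)=0$. Then $z_0+\tau-V(x)\ll\tau$ for
$|x-x_0|\le\tau^{1/2}$, while $\re(z_0+\tau-V)\ge\tau$ on $\R$. As
$\tau\to+0$,
\[
\re\int_{-R}^R\frac{dx}{z_0+\tau-V(x)}
\ge\int_{|x-x_0|\le\tau^{1/2}}\frac{\tau\,dx}{|z_0+\tau-V(x)|^2}
\gg\tau^{-1/2},
\]
which contradicts Lemma \ref{lem6.3}. Thus $V'(x_0)$ is purely imaginary and
not zero.

Choose $x_1<x_2<x_0<x_3<x_4$ in $(-R,R)$ so close to $x_0$ that
$\im V'\ne0$ on $[x_1,x_4]$. Then $V\ne z_0$ on $[x_1,x_2]$ and on
$[x_3,x_4]$. Lemma \ref{lem6.2} for the points $-\infty,x_1,x_2,\infty$
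shows that $U(x_1,\infty)$ is harmonic near $z_0$. The same lemma for
$x_1,x_3,x_4,\infty$ shows that so is $U(x_1,x_4)$. By Lemma \ref{lem6.3}
the Cauchy integral
\[
H(z)=\int_{x_1}^{x_4}\frac{dx}{z-V(x)}
=\int_{\mathcal{C}}\frac{\psi(w)\,dw}{z-w},\qquad
\mathcal{C}=V([x_1,x_4]),\quad\psi(V(x))=\frac1{V'(x)},
\]
continues from $\re z>a$ to a function $\tilde H$ holomorphic in a small
disc $D$ with centre $z_0$.

The smooth arc $\mathcal{C}$ is a graph over an interval of the imaginary
axis, and lies in $\re z\le a$. It divides $D$ into a right part $D_+$, on
which $H=\tilde H$, and a left part $D_-$. By the Sokhotski--Plemelj formula
$H|_{D_-}$ is continuous up to $\mathcal{C}\cap D$, with the boundary values
$\tilde H\pm2\pi i\psi$, the sign depending on the orientation. Hence
$\Psi=\pm(H-\tilde H)/(2\pi i)$ is holomorphic in $D_-$ and has the boundary
values $\psi$. Its primitive
\[
\Theta(z)=x_0+\int_{z_0}^z\Psi(w)\,dw
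\]
is of class $C^1$ up to $\mathcal{C}\cap D$, and satisfies $\Theta(V(x))=x$
and $\Theta'(z_0)=1/V'(x_0)\ne0$. By the inverse function theorem, applied
to a $C^1$ extension across $\mathcal{C}$, the map $\Theta$ takes the part
of $D_-$ near $z_0$ conformally onto a one-sided neighbourhood of $x_0$. Its
inverse is a holomorphic extension of $V$, continuous up to the real axis.
Finally,
\[
\im\Theta(z_0-\tau)=\frac{\tau}{\im V'(x_0)}+o(\tau)\qquad(\tau\to+0),
\]
so that the extension lies on the side $\im x\cdot\im V'(x_0)>0$. Therefore
$x_0$ is avoidable, and Theorem \ref{thm2.5} follows. \qed

\end{document}
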